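\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ch}{\mathrm{ch}}
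\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A Verlinde isomorphism for cominuscule spaces]{A Verlinde isomorphism for cominuscule spaces via the critical points of their Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten identified the quantum cohomology ring of a Grassmannian with a Verlinde algebra. We prove a type-independent version of this theorem for every cominuscule homogeneous space $X=G/P$, including the Cayley plane and the Freudenthal variety. Free fermions on the tangent space of $X$ define a fusion category. We show that its simple objects correspond to the critical points of the mirror superpotential, and that its character table is the normalized table of values of the Schubert classes at these points. The quantum cohomology of $X$ is therefore the class algebra of this category. We deduce a quantum analogue of Cartan's description of $H^*(X)$ by invariant forms, in which the exterior algebra is replaced by the fermionic Fock space. We also attach a critical point to every exceptional object on $X$ and express its coordinates by the character of that object.
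\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X=G/P$ be a cominuscule homogeneous space: a Grassmannian, a quadric, a Lagrangian or maximal orthogonal Grassmannian, the Cayley plane or the Freudenthal variety. One of the first results on quantum cohomology is Witten's discovery \cite{Wi}, building on \cite{Ge}, that for $X=\mathrm{Gr}(k,n)$ the ring $qH^*(X)$ at $q=1$ is a Verlinde algebra of $U(k)$. Schubert classes become simple objects of a tensor category, and Gromov-Witten invariants become fusion multiplicities. See \cite{BCF,Be} for mathematical treatments.

Much of the theory of Grassmannians has since been extended to all cominuscule spaces. The quantum cohomology is semisimple at $q=1$ \cite{CMP3}. It is the Jacobi ring of Rietsch's Landau-Ginzburg model \cite{Ri2}, whose superpotential Spacek and Wang expressed in Pl\"ucker coordinates, first for the exceptional family \cite{SW1} and then in general \cite{SW2}. A relation with Verlinde algebras beyond type $A$ was suggested in \cite{GP}, but we know of no extension of Witten's theorem to all cominuscule spaces. The literal extension is false: outside type $A$, no rescaling of the Schubert basis is the basis of a fusion ring (Remark \ref{rem:literal}).

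We show that the theorem holds in every type once the roles of Schubert classes and critical points are exchanged. Let $L$ be the Levi subgroup of $P$ and $\fn$ the Lie algebra of its unipotent radical. The loop algebra of $L$ acts on the Fock space $\cF$ of free fermions with values in $\fn\oplus\fn^*$. This makes $\cF$ a commutative superalgebra in a Verlinde category $\cV$ of $L$, and the modules over this algebra form a fusion category $\cC_X$. For the Cayley plane and the Freudenthal variety, the semisimple part of $L$ acts as $D_5$ at level $4$ and as $E_6$ at level $6$, respectively.

Write $\sigma_w$, $w\in W^P$, for the Schubert classes. They are functions on the set $\Crit$ of critical points of the superpotential at $q=1$, and there is one point $a_+$ at which they are all positive. Our main results are the following.

\begin{thm}[Theorem \ref{thm:duality}]\label{thm:A}
For every cominuscule $X$ there is a bijection $a\mapsto S_a$ from $\Crit$ to the simple objects of $\cC_X$, taken up to parity shift, such that the characters of the fusion ring are
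\[
\chi_w(S_a)=\dim(S_a)\,\frac{\sigma_w(a)}{\sigma_w(a_+)},\qquad w\in W^P.
\]
\end{thm}

Thus $qH^*(X)$ is to $\cC_X$ what the center of the group algebra of a finite group is to its category of representations. Schubert classes play the part of conjugacy classes, and Gromov-Witten invariants are given by Frobenius' formula for their products (Corollary \ref{cor:frobenius}). For Grassmannians the table $\sigma_w(a)/\sigma_w(a_+)$ is symmetric, so the exchange is invisible there.

By a theorem of \'E.~Cartan, $H^*(X)$ is the algebra $(\bigwedge\fn\otimes\bigwedge\fn^*)^L$ of invariant forms. Kostant showed that its Schubert basis corresponds to the irreducible summands of $\bigwedge\fn^*$ \cite{Ko2}. The same description gives quantum cohomology if we replace the exterior algebra by $\cF$ and take invariants in the Verlinde category.

\begin{thm}[Theorem \ref{thm:forms}]\label{thm:B}
For every cominuscule $X$ there is a ring isomorphism
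\[
\Hom(\one,\cF\otimes\cF)\;\cong\; qH^*(X)/(q^{N'}-1)
\]
which takes the invariants attached to the simple summands of $\cF$ to multiples of the classes $q^d\sigma_w$.
\end{thm}

The integer $N'$ records a choice of lattice in the center of $L$ and can be taken as large as we like. The scalars $\sigma_w(a_+)$ that occur in both theorems are given by a product formula (Proposition \ref{prop:positive}). As a further consequence, every exceptional object in the derived category of $X$ determines a critical point, and every full exceptional collection is in canonical bijection with $\Crit$ (Corollary \ref{cor:exceptional}).

The main difficulty is integrality. We must show that, for each critical point $a$, a multiple of $w\mapsto\sigma_w(a)/\sigma_w(a_+)$ is a virtual character of $L$ of norm one, evaluated at certain elements of finite order. We do this by conjugating the grading of $qH^*(X)$ to a twisted Coxeter element. That element lies in Steinberg's cross-section, and the Pl\"ucker coordinates of the eigenflags of the cross-section are the characters we need.

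Several ideas come from earlier work. Di Francesco, Lesage and Zuber attached a dual ring, indexed by the vacua, to certain perturbed Landau-Ginzburg theories \cite{DLZ}. The duality between modules of a conformal inclusion and its convolution algebra goes back to \cite{PZ}; see also \cite{Bi}. The description of quantum multiplication by a cyclic element is due to \cite{GM,LT} for minuscule spaces. Polishchuk observed that the equivariant Euler form becomes Hermitian at suitable torsion points, where exceptional collections become orthonormal \cite{Po}. Module categories of conformal embeddings have been studied in \cite{Xu,KO,EK}, among other places. Our contribution is the identification of the quantum cohomology of $X$ with the class algebra of such a category.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and defines $\cC_X$. Section \ref{sec:steinberg} proves the integrality statement, and Section \ref{sec:verlinde} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:formulas} gives explicit formulas, the application to exceptional objects, and examples.

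\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Let $G$ be a simple, simply-connected complex group of rank $n$ with maximal torus $T$, Weyl group $W$, roots $\Phi$, simple roots $\alpha_i$, fundamental weights $\varpi_i$ and weight lattice $\Lambda$. Let $\theta=\sum m_i\alpha_i$ be the highest root, $\rho=\sum\varpi_i$, and $h$ the \emph{dual} Coxeter number. We identify $\ft$ with $\ft^*$ by the invariant form with $(\theta,\theta)=2$. Then $\alpha_i^\vee=\kappa_i\alpha_i$ with $\kappa_i=2/(\alpha_i,\alpha_i)$, the coroot lattice $Q^\vee$ lies in the root lattice, and $\sum m_i/\kappa_i=h-1$.

Let $X=G/P$, where $P$ is the maximal parabolic subgroup of a node $k$ with $m_k=1$. The root $\alpha_k$ is long. Put $\varpi=\varpi_k$ and call $(\lambda,\varpi)$ the \emph{charge} of a weight $\lambda$. The roots of $L$ have charge $0$, and the set $\Phi_\fn$ of roots of $\fn$ consists of the $\ell=\dim X$ roots of charge $1$. Their sum is $h\varpi$. Hence $X$ has index $h$, and $\rho=\rho_L+h\varpi/2$ has charge $\ell/2$. We write $W_P$ for the Weyl group of $L$ and $W^P$ for the minimal representatives of $W/W_P$. For $w\in W^P$ the weight $w^{-1}\rho-\rho$ is $L$-dominant of charge $-\ell(w)$.

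Let $R(L)=\Z[\Lambda]^{W_P}$, with irreducible characters $\ch_\lambda$ and duality $\varphi\mapsto\varphi^*$. Define
\[
\eu=\prod_{\alpha\in\Phi_\fn}(1-e^{-\alpha}),\qquad
\Ind(\varphi)(t)=\sum_{w\in W^P}\frac{\varphi(w^{-1}t)}{\eu(w^{-1}t)},\qquad
t_\rho=\exp(2\pi i\rho/h).
\]
We call $t\in T$ \emph{regular} if $\alpha(t)\ne1$ for all $\alpha\in\Phi$; the element $t_\rho$ is regular. By Weyl's formula, $\Ind(\ch_\lambda)$ is the quotient of the alternating sums over $W$ of $e^{\lambda+\rho}$ and $e^\rho$. Its value at $t_\rho$ is anti-invariant in $\lambda+\rho$ under $\hW=W\ltimes hQ^\vee$, and $\rho$ is the only weight inside the fundamental alcove of $\hW$. This gives the familiar formula
\begin{equation}\label{eq:kostant}
\Ind(\ch_\lambda)(t_\rho)=\begin{cases}\sgn(x)&\text{if }\lambda+\rho=x\rho\text{ with }x\in\hW,\\0&\text{if }\lambda+\rho\notin\hW\rho.\end{cases}
\end{equation}

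For $w\in W^P$ put
\begin{equation}\label{eq:eps}
\varepsilon_w=\eu(w^{-1}t_\rho)=\prod_{\alpha\in\Phi_\fn}2\Bigl|\sin\frac{\pi(\rho,w\alpha)}h\Bigr|.
\end{equation}
To check the second equality, write $1-e^{-ix}=2ie^{-ix/2}\sin(x/2)$. The phases multiply to $(-1)^{\ell(w)}$, and exactly $\ell(w)$ of the sines are negative. Since $\Ind(1)=1$, we have $\sum_w1/\varepsilon_w=1$.

With $z=\exp(-\pi i\varpi)$, which is central in $L$, set
\[
t_w=z\cdot w^{-1}t_\rho,\qquad
\langle\varphi,\varphi'\rangle=\sum_{w\in W^P}\frac{\varphi(t_w)\overline{\varphi'(t_w)}}{\varepsilon_w}.
\]
Suppose that all weights of $\varphi\in R(L)$ have charge in $m+\Z$. Then $\tilde\varphi(t)=e^{-\pi im}\varphi(z^{-1}t)$ differs from $\varphi$ only by signs on its irreducible constituents. Thus
\begin{equation}\label{eq:tilde}
\tilde\varphi\in R(L),\qquad \tilde\varphi(t_w)=e^{-\pi im}\varphi(w^{-1}t_\rho).
\end{equation}

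\subsection{Quantum cohomology and critical points}\label{sec:qh}
We use complex coefficients. The class $\sigma_w$ has degree $\ell(w)$, and $q$ has degree $h$. For arbitrary $w\in W$ we let $\sigma_w$ denote the class of the coset $wW_P$. Write $\sigma=\sigma_{s_k}$ for the hyperplane class. The quantum Chevalley formula \cite{FW,CMP1} reads
\begin{equation}\label{eq:chevalley}
\sigma*\sigma_w=\sum_{i:\,(w\varpi,\alpha_i)=1}\kappa_i\,\sigma_{s_iw}+\begin{cases}q\,\sigma_{s_\theta w}&\text{if }(w\varpi,\theta)=-1,\\0&\text{otherwise.}\end{cases}
\end{equation}
For the equivariant first Chern class of $\mathcal O(1)$, the only change is a diagonal term, the weight of $\mathcal O(1)$ at the fixed point $w$ \cite{Mi}.

Let $\Crit$ be the set of characters of $qH^*(X)/(q-1)$. By \cite{Ri2,SW2} this is the critical locus of the superpotential at $q=1$; our proofs use only the definition by characters. The group $\mu_h$ of $h$th roots of unity acts by \emph{rotations}, $\sigma_w(\zeta a)=\zeta^{\ell(w)}\sigma_w(a)$. The matrix \eqref{eq:chevalley} at $q=1$ is non-negative and irreducible of period $h$ \cite{CL}. By the Perron-Frobenius theorem there is a unique $a_+\in\Crit$ at which all $\sigma_w$ are positive, and the points maximizing $|\sigma(a)|$ are the rotations of $a_+$.

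\subsection{A simply-laced group and its minuscule representation}\label{sec:folding}
We treat all types together by folding. Define a simply-connected, simply-laced group $H$ with a pinned automorphism $\delta$ of order $r$ as follows. If $G$ is simply-laced, then $H=G$ and $r=1$. If $G$ has type $B_n$, then $H=\mathrm{SL}_{2n}$ and $r=2$. If $G$ has type $C_n$, then $H=\mathrm{Spin}_{2n+2}$ and $r=2$. From now on $T_H$, $B$, $B_-$, $U$, $U_-$ denote the standard subgroups of $H$, and $W_H$ is its Weyl group.

We use the following standard facts. The nodes of $G$ are the $\delta$-orbits of nodes of $H$, and the orbit $k$ has $r$ elements. Summing over orbits identifies $\Lambda$ with the $\delta$-invariant weights of $H$ and $\Phi$ with the orbit sums of roots of $H$. Accordingly $T$ is the torus of $\delta$-coinvariants of $T_H$, and $W=W_H^\delta$. The normalized form of $H$ restricts to $r$ times the form on $\Lambda$. The automorphism $\delta$ acts trivially on each root space that it preserves.

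The fixed algebra $\fh^\delta$ is the Langlands dual algebra $\fg^\vee$, with simple roots $\alpha_i^\vee$. Its Chevalley generators $e_i,f_i$ are the orbit sums of those of $\fh$. The eigenspace of $\delta$ in $\fh$ for the eigenvalue $(-1)^{r-1}$ is an irreducible $\fg^\vee$-module. Let $e_0$ be a lowest weight vector in it. Its weight is $-\theta$, of height $1-h$.

Let $V$ be the minuscule $H$-module whose lowest weight is minus the fundamental weight of a node in the orbit $k$. It remains minuscule over $\fg^\vee$, with weights $-w\varpi$. It has a weight basis $v_w$, $w\in W^P$, in which the Chevalley generators act by matrices with entries $0$ and $1$; see \cite[Section 2.3]{SW1}. This basis spans a $\Z$-form of $V$, and it is orthonormal for a Hermitian product invariant under the standard compact form $H_c$ of $H$. The lowest basis vector is $v_1$. We write $v_{\rm top}$ for the highest one and $v_w^*$ for the dual basis.

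\subsection{Free fermions and the fusion category}\label{sec:fermions}
Let $\cF$ be the Neveu-Schwarz Fock space of $\fn\oplus\fn^*$. It is a simple vertex operator superalgebra, isomorphic to that of the lattice $\Z^\ell$. The affinization $\hat\fl$ of the Lie algebra of $L$ acts on it, at the level given by the trace form of $\fn$. Since $(\fg,\fl)$ is a symmetric pair, this is a conformal embedding \cite{GNO}.

To obtain a finite category, fix a positive integer $N$ with $N\varpi\in2Q^\vee$, and put $N'=N(\varpi,\varpi)$. Let $\cU\subset\cF$ be the tensor product of the simple affine vertex algebra of $[\fl,\fl]$ and the vertex algebra of the even lattice generated by $(N,\dots,N)\in\Z^\ell$. The $\cU$-modules form a modular category \cite{Hu}. Let $\cV$ be the fusion subcategory of modules with weights in $\Lambda$.

Put $\hW_P=W_P\ltimes hQ_L^\vee$, and call $\lambda\in\Lambda$ \emph{admissible} if $\lambda+\rho$ lies in the same open alcove of $\hW_P$ as $\rho$. The simple objects $\hM_\lambda$ of $\cV$ are indexed by the admissible weights modulo $Nh\varpi$. We need two standard formulas; see \cite[Chapter 13]{Kac}.
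\begin{enumerate}
\item[(a)] There is a surjective ring homomorphism $R(L)\to K_0(\cV)$, $\varphi\mapsto[\varphi]$, compatible with duality. It sends $\ch_\lambda$ to $\sgn(y)[\hM_\mu]$ if $\lambda+\rho=y(\mu+\rho)$ with $y\in\hW_P$ and $\mu$ admissible, and to $0$ if there are no such $y,\mu$.
\item[(b)] If $Y\in\cV$ has class $[\varphi]$, then the partial trace over $Y$ of its double braiding with $\hM_\mu$ is the scalar $\varphi(\exp(2\pi i(\mu+\rho_L)/h))$. In particular $\dim Y=\varphi(t_1)$, and this is the Frobenius-Perron dimension.
\end{enumerate}
The sign in (b) fixes our choice between the braiding and its inverse. The first part of the next lemma is due to Kac and Peterson \cite{KP}.

\begin{lem}\label{lem:branching}
(i) The space $\cF$ is the sum of the simple objects $\hM_\lambda$ with $\lambda+\rho\in\hW\rho$, each taken once. If $\lambda$ is admissible and $\lambda+\rho=x\rho$, then $\sgn(x)=(-1)^{(\lambda,\varpi)}$.

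(ii) Extend $\dim\Hom(-,\cF)$ additively to $K_0(\cV)$. Then $\dim\Hom([\varphi],\cF)=\langle\varphi,1\rangle$ for all $\varphi\in R(L)$.
\end{lem}
\begin{proof}
Shift the energy grading by half the charge, and record it by a variable $y$. The supercharacter of $\cF$ is then
\[
\prod_{\alpha\in\Phi_\fn}\prod_{j\ge1}(1-e^{-\alpha}y^{j-1})(1-e^{\alpha}y^j),
\]
the quotient of the Weyl-Kac denominators of $\hat\fg$ and $\hat\fl$. Expand the first by the denominator identity and collect terms by cosets of $\hW_P$. By the character formula, the result is a sum over the admissible weights $x\rho-\rho$ of $\sgn(x)$ times the corresponding irreducible character. The parity of a vector is that of its charge, which is constant on an irreducible $\hat\fl$-module. So nothing has cancelled, and $\sgn(x)$ is as stated. Passing from $\hat\fl$ to $\cU$ groups the summands whose weights agree modulo $Nh\varpi$. This proves (i).

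For (ii), let $\varphi=\ch_\lambda$. By (a) and (i), the left side is $(-1)^{(\lambda,\varpi)}\sgn(x)$ if $\lambda+\rho=x\rho$, and is $0$ if $\lambda+\rho\notin\hW\rho$. The right side is $\lambda(z)\Ind(\ch_\lambda)(t_\rho)$, which has the same value by \eqref{eq:kostant}.
\end{proof}

The $\hW_P$-orbits in $\hW\rho$ are those of the weights $w^{-1}\rho-dh\alpha_k$ with $w\in W^P$ and $d\in\Z$. We can therefore write
\begin{equation}\label{eq:summands}
\cF=\bigoplus_{w\in W^P,\ d\in\Z/N'}\hM_{w,d}.
\end{equation}
The summand $\hM_{w,d}$ has charge $-\ell(w)-dh$ modulo $N'h$. For this summand the scalar in (b) is $\varphi(t_w)$.

Let $\mathrm{sVec}$ be the category of super vector spaces, with the ribbon structure in which the odd line $\Pi$ has dimension $1$ and twist $-1$. By \cite{HKL,CKL}, the superalgebra $\cF$ is a commutative algebra in $\cV\boxtimes\mathrm{sVec}$ with trivial twist. It is simple, and $\Hom(\one,\cF)=\C$. By \cite[Lemma 1.20, Theorems 1.15 and 3.3]{KO}, its modules form a fusion category under $\otimes_\cF$.

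\begin{df}\label{df:category}
Let $\cC_X$ be the category of $\cF$-modules in $\cV\boxtimes\mathrm{sVec}$. Its \emph{fusion ring} is $K(\cC_X)=K_0(\cC_X)/([\Pi]-1)$. This ring has a basis given by the simple objects up to the parity shift $S\mapsto\Pi S$. We write $\dim S$ for the Frobenius-Perron dimension in $\cC_X$.
\end{df}

\section{The critical points and Steinberg's cross-section}\label{sec:steinberg}

This section proves the following integrality statement. No tensor categories are involved.

\begin{thm}\label{thm:integral}
The set $\Crit$ has $|W^P|$ elements. There are a point $a_0\in\Crit$ at which no Schubert class vanishes and virtual characters $F_a\in R(L)$, $a\in\Crit$, such that the $F_a$ are orthonormal for $\langle\,,\rangle$ and
\[
F_a(t_w)=F_a(t_1)\,\frac{\sigma_w(a)}{\sigma_w(a_0)}\qquad(w\in W^P).
\]
\end{thm}

Choose a node $j_i$ of $H$ in each orbit $i$, and let $\iota_j:\mathrm{SL}_2\to H$ be the homomorphism attached to a node $j$. Put
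\[
c=s_{j_1}\cdots s_{j_n}\in W_H,\qquad \dot c=\prod_{i=1}^n\iota_{j_i}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The element $c\delta$ is a twisted Coxeter element. By \cite[Sections 4, 6 and 7]{Sp}, it has no non-zero fixed vector in $\ft_H$, and it has a regular eigenvector with eigenvalue $\zeta=e^{2\pi i/rh}$. Moreover, every element of $W_H\delta$ with a regular $\zeta$-eigenvector is conjugate to $c\delta$ under $W_H$.

We first express the numbers $\sigma_w(a)$ through the flags fixed by $\dot c\delta$. We then vary $\dot c\delta$ in a family defined over $\Z$.

\subsection{The Chevalley operator}
Identify $qH^*(X)/(q-1)$ with $V$ by $\sigma_w\mapsto v_w$.

\begin{lem}\label{lem:cyclic}
After rescaling $e_0$, multiplication by $\sigma$ is the action of $\Xi=e_0+\sum_i\kappa_ie_i$. This is a regular semisimple element of $\fh$.
\end{lem}
\begin{proof}
The operator $\sum\kappa_ie_i$ gives the classical part of \eqref{eq:chevalley}. Let $D$ be the set of $w\in W^P$ with $(w\varpi,\theta)=-1$. All weights of $V$ have the same length, so $e_0v_w=0$ for $w\notin D$, while $e_0v_w=x_wv_{s_\theta w}$ for $w\in D$ and some scalars $x_w$.

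Suppose that $w\in D$ and $e_iv_w=v_{s_iw}$. Then $s_iw\in D$, since $\theta$ is dominant. Applying $[e_0,f_i]=0$ to $v_{s_iw}$ gives $x_w=x_{s_iw}$. Repeating this until we reach $v_{\rm top}$, we find that all $x_w$ are equal. They are non-zero because $\fh$ acts faithfully, so we may take them to be $1$.

For $r=1$, the element $\Xi$ is regular semisimple by Kostant's theorem on cyclic elements \cite{Ko1}. For $H=\mathrm{SL}_{2n}$, its characteristic polynomial on $V$ is $y^{2n}-4y$. For $H=\mathrm{Spin}_{2n+2}$, the vector representation restricts to $\fg^\vee$ as $\C^{2n+1}\oplus\C$, and $\Xi$ permutes the weight lines of these two summands in a single cycle. In both cases the eigenvalues are distinct.
\end{proof}

Let $s=\exp(2\pi i\rho_H^\vee/rh)\in T_H$. By Section \ref{sec:folding}, its image in $T$ is $t_\rho$.

\begin{lem}\label{lem:gamma}
There is $\gamma\in H$ with $\Ad(\gamma)\Xi\in\ft_H$ and $\gamma(s\delta)\gamma^{-1}=\dot c\delta$. For any such $\gamma$, the characters of $qH^*(X)/(q-1)$ are non-zero multiples of the $|W^P|$ functionals $v_y^*\circ\gamma$, $y\in W^P$, one for each $y$.
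\end{lem}
\begin{proof}
The element $s\delta$ multiplies each $e_i$, $i\geq1$, by $\zeta$. It multiplies $e_0$ by $(-1)^{r-1}\zeta^{1-h}=\zeta$. Conjugate $\Xi$ into $\ft_H$. Then $s\delta$ becomes an element that normalizes $T_H$ and has a regular $\zeta$-eigenvector. After conjugating by the normalizer of $T_H$, it lies in $T_H\dot c\delta$. All elements of this coset are conjugate under $T_H$, because $1-c\delta$ is invertible on $\ft_H$. This gives $\gamma$.

Specializing the equivariant parameters gives a family of ring structures on $V$, depending polynomially on $\xi\in\ft_H^\delta$, in which $\Xi+\xi$ is a multiplication operator. For $\xi$ near $0$ choose $\gamma(\xi)\in H$ continuously, with $\gamma(0)=\gamma$, conjugating $\Xi+\xi$ into $\ft_H$. The weights of $\ft_H^\delta$ on $V$ are distinct, so $\Xi+\xi$ has simple spectrum for general $\xi$. For such $\xi$ the ring is semisimple. Its characters are the eigenfunctionals $v_y^*\circ\gamma(\xi)$, scaled to take the value $1$ on $v_1$.

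The values of these characters are eigenvalues of multiplication operators, so they stay bounded as $\xi\to0$. Hence $v_y^*(\gamma v_1)\neq0$, and the limits are characters. They are linearly independent, so there are no others.
\end{proof}

Fix $\gamma$. For $a\in\Crit$ let $\pi_a$ be the corresponding coordinate function $v_y^*$, so that
\begin{equation}\label{eq:coordinates}
\pi_a(\gamma v_w)=\pi_a(\gamma v_1)\,\sigma_w(a).
\end{equation}
Let $a_0$ and $a_1$ be the points with $\pi_{a_0}=v_1^*$ and $\pi_{a_1}=v_{\rm top}^*$.

\subsection{The eigenflags of the cross-section}
Call $yB_-\in H/B_-$ an \emph{eigenflag} of $g\in H\delta$ if $y^{-1}gy\in B_-\delta$. Its \emph{eigenvalue} is the image of $y^{-1}gy\delta^{-1}$ under $B_-\to T_H\to T$. This does not depend on the representative $y$.

Suppose that $\tilde t\in T_H$ has regular image $t\in T$. Consider an orbit of roots of $H$ with sum $\alpha\in\Phi$. On its root spaces, $\tilde t\delta$ acts by $\alpha(t)$ if the orbit has one element, and $(\tilde t\delta)^2$ acts by $\alpha(t)$ if it has two. So $\tilde t\delta$ has no fixed vector in the sum of the root spaces. It follows that every element of $U_-\tilde t\delta$ is conjugate to $\tilde t\delta$ under $U_-$. It also follows, one Bruhat cell at a time, that
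\begin{equation}\label{eq:regular}
\text{the eigenflags of $\tilde t\delta$ are the $wB_-$, $w\in W$, with eigenvalues $w^{-1}t$.}
\end{equation}

Steinberg's cross-section is $\Sigma=(U\cap\dot cU_-\dot c^{-1})\,\dot c\delta$. We use the following case of \cite[Theorem 3.6(ii)]{HL}: \emph{over every commutative ring, conjugation is a bijection $U\times\Sigma\to U\dot cU\delta$.} For $t\in T$ put
\[
g(t)=\prod_{i=1}^n\iota_{j_i}\begin{pmatrix}\varpi_i(t)&0\\1&\varpi_i(t)^{-1}\end{pmatrix}\cdot\delta .
\]
The flag $B_-$ is an eigenflag of $g(t)$ with eigenvalue $t$. The identity
\[
\begin{pmatrix}x&0\\1&x^{-1}\end{pmatrix}=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}
\]
shows that $g$ is a point of $U\dot cU\delta$ over the ring $\Z[\Lambda]$. There is therefore a unique $u\in U(\Z[\Lambda])$ such that
\[
\Theta(t)=u(t)\,g(t)\,u(t)^{-1}\in\Sigma .
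\]

Every complex point of $U\dot cU\delta\cap B_-\delta$ is some $g(t)$. Indeed, $U\dot cU\cap B_-$ injects into $H/B$, by uniqueness in the Bruhat decomposition. Its image lies in $(BcB\cap B_-B)/B$. As $c$ has no repeated letter, this set consists of the flags $\prod_i\iota_{j_i}\left(\begin{smallmatrix}1&0\\b_i&1\end{smallmatrix}\right)B$ with all $b_i\ne0$. For $g(t)\delta^{-1}$, the coordinate $b_i$ is $\varpi_i(t)^{-1}$ times a monomial in $\varpi_1(t),\dots,\varpi_{i-1}(t)$. So all these flags occur.

\begin{lem}\label{lem:flags}
If an element of $\Sigma$ has an eigenflag with eigenvalue $t$, then this element is $\Theta(t)$ and the flag is $u(t)B_-$.
\end{lem}
\begin{proof}
Suppose the flag lies in the cell $ByB_-/B_-$, where $y\in W_H$. The set $Bs_jB\cdot ByB_-$ is $Bs_jyB_-$ if $s_jy<y$, and is contained in $ByB_-\cup Bs_jyB_-$ otherwise. Our flag is fixed by an element of $Bs_{j_1}B\cdots Bs_{j_n}B\delta$. Hence $y=c'\delta(y)$ for a subword $c'$ of $c$, where a letter can be omitted only if it would increase the length at that step.

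It follows that $c'\delta=y\delta y^{-1}$. The fixed space of $\delta$ in $\ft_H$ has dimension $n$. That of $c'\delta$ has dimension $n-\ell(c')$, since $c'\delta$ is a twisted Coxeter element of a parabolic subgroup. So $c'$ is empty. Then $\delta(y)=y$ and $s_{j_i}y>y$ for all $i$, which forces $y=1$.

The flag is thus $uB_-$ with $u\in U$. Conjugating our element by $u^{-1}$ gives a point of $U\dot cU\delta\cap B_-\delta$, which must be $g(t)$. Uniqueness in the cross-section theorem finishes the proof.
\end{proof}

\subsection{Pl\"ucker coordinates of the eigenflags}
Let $w_0$ be the longest element of $W$, which is also that of $W_H$. Define
\[
v(t)=u(t)\,v_1\in V,\qquad v^\sharp(t)=u(w_0t)\,v_{\rm top}^*\in V^*,\qquad \Delta(t)=v^\sharp(t)\bigl(v(t)\bigr).
\]
The coordinates of $v$ and $v^\sharp$, and the function $\Delta$, lie in $\Z[\Lambda]$. As $u(t)\in U$, we have
\begin{equation}\label{eq:normal}
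v_1^*\bigl(v(t)\bigr)=1,\qquad v^\sharp(t)(v_{\rm top})=1.
\end{equation}

\begin{prop}\label{prop:product}
The coordinates of $v$ lie in $R(L)$, and $\Delta=\pm e^\lambda\,\eu$ for some $\lambda\in\Lambda$.
\end{prop}
\begin{proof}
Let $t$ be regular. Write $g(t)=u_-\tilde t\delta u_-^{-1}$ with $u_-\in U_-$, and put $y=u(t)u_-$. By \eqref{eq:regular} and Lemma \ref{lem:flags}, applied to $\Theta(t)=y\tilde t\delta y^{-1}$, we have $u(w^{-1}t)B_-=ywB_-$ for all $w\in W$. Hence $v(w^{-1}t)$ is a non-zero multiple of $yv_w$, and $v^\sharp(w^{-1}t)$ is a non-zero multiple of $yv_w^*$. With \eqref{eq:normal} this shows that $v$ is $W_P$-invariant, which is the first claim.

It also shows that $\Delta(t)\neq0$ for regular $t$, and that $v^\sharp(t)(v(s_\alpha t))=0$ for $\alpha\in\Phi_\fn$. The last identity extends to all $t$. If $\alpha(t)=1$ then $s_\alpha t=t$, so $\Delta$ vanishes wherever $\eu$ does.

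Next, $yv_1=v(t)$, so that $v^\sharp(t)=\Delta(t)\,yv_1^*$. Evaluating on $v_{\rm top}$, which is fixed by $U$, gives
\[
\Delta(t)^{-1}=(u_-v_1^*)(v_{\rm top}).
\]
The vector $u_-v_1^*$ is an eigenvector of $g(t)^r\in B_-$ in $V^*$, and its $v_1^*$-coordinate is $1$. The matrix of $g^r$ is triangular over $\Z[\Lambda]$, with diagonal entries $e^{w\varpi}$, $w\in W^P$. Solving for the eigenvector one coordinate at a time shows that $\Delta$ divides
\[
\prod_{w\in W^P,\ w\ne1}(e^\varpi-e^{w\varpi})
\]
in the factorial ring $\Z[\Lambda]$. The points $w\varpi$ lie on a sphere. So the differences $\varpi-w\varpi$ are pairwise non-proportional and have non-zero charge. The product is therefore squarefree and has no non-unit constant factor, and the same holds for $\Delta$.

Each component of the zero set of $\Delta$ consists of non-regular points, so it lies in $\ker\alpha$ for a root $\alpha$. This root is proportional to some $\varpi-w\varpi$, so $\pm\alpha\in\Phi_\fn$. Thus $\Delta$ and $\eu$ have the same zeros. Both are squarefree without constant factor, so they differ by a unit.
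\end{proof}

\subsection{Proof of the integrality statement}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
The cardinality of $\Crit$ was found in Lemma \ref{lem:gamma}. Put $E_a=\pi_a\circ v\in R(L)$. The element $\dot c\delta=\gamma(s\delta)\gamma^{-1}$ lies in $\Sigma$. By \eqref{eq:regular} it has the eigenflags $\gamma wB_-$, with eigenvalues $w^{-1}t_\rho$. By Lemma \ref{lem:flags},
\[
v(w^{-1}t_\rho)\in\C^*\gamma v_w,\qquad v^\sharp(w^{-1}t_\rho)\in\C^*\gamma v_w^* .
\]
Now \eqref{eq:coordinates} and \eqref{eq:normal} show that $\sigma_w(a_0)\ne0$ and
\begin{equation}\label{eq:E}
E_a(w^{-1}t_\rho)=\frac{\pi_a(\gamma v_w)}{\pi_{a_0}(\gamma v_w)}=E_a(t_\rho)\,\frac{\sigma_w(a)}{\sigma_w(a_0)}.
\end{equation}

Write $\gamma=\gamma_c\exp(p)$ in the polar decomposition, with $\gamma_c\in H_c$. Both $s\delta$ and $\dot c\delta$ lie in $H_c\delta$. Applying the Cartan involution to $\gamma(s\delta)\gamma^{-1}=\dot c\delta$ shows that $\exp(2p)$ commutes with $s\delta$. So $p$ is fixed by $s\delta$, and hence $p\in\ft_H$. The vectors $\gamma v_w$ are therefore pairwise orthogonal.

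This has two consequences. First, with $n_w=\|v(w^{-1}t_\rho)\|^2$, the square matrix with entries $E_a(w^{-1}t_\rho)/\sqrt{n_w}$ is unitary. Second, the coordinates of $v^\sharp(w^{-1}t_\rho)$ are $b_w\overline{E_a(w^{-1}t_\rho)}$ for a scalar $b_w$. Proposition \ref{prop:product} and \eqref{eq:normal} give
\[
|b_w|\,n_w=\varepsilon_w,\qquad |E_{a_1}(w^{-1}t_\rho)|=|b_w|^{-1},\qquad E_{a_0}=1 .
\]
Adding the squared norms of the rows $a_0$ and $a_1$ of the unitary matrix, we obtain
\[
2=\sum_w\frac{|b_w|+|b_w|^{-1}}{\varepsilon_w}\ \ge\ 2\sum_w\frac1{\varepsilon_w}=2 .
\]
So $|b_w|=1$ and $n_w=\varepsilon_w$ for all $w$. The $E_a$ are thus orthonormal for the positive semi-definite form
\[
(\varphi,\varphi')\longmapsto\sum_w\frac{\varphi(w^{-1}t_\rho)\overline{\varphi'(w^{-1}t_\rho)}}{\varepsilon_w}=\Ind(\varphi\varphi'^*)(t_\rho).
\]

By \eqref{eq:kostant} this form takes integer values, and characters whose charges differ by a non-integer are orthogonal. Split $E_a$ according to charge modulo $\Z$. One part has norm $1$. The others have norm $0$, so they vanish at all $w^{-1}t_\rho$. Discard them and put $F_a=\tilde E_a$. The theorem follows from \eqref{eq:tilde} and \eqref{eq:E}.
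\end{proof}

\section{The Verlinde isomorphism}\label{sec:verlinde}

Let $\psi:R(L)\to K(\cC_X)$ be the ring homomorphism obtained from $\varphi\mapsto[\varphi]$ and the tensor functor $Y\mapsto\cF\otimes Y$.

\begin{thm}\label{thm:duality}
The map $\psi$ is surjective, and its kernel consists of the virtual characters vanishing at all $t_w$. The characters of $K(\cC_X)$ are the maps $\chi_w:\psi(\varphi)\mapsto\varphi(t_w)$, $w\in W^P$. There is a unique bijection $a\mapsto S_a$ from $\Crit$ to the simple objects of $\cC_X$ up to parity shift such that
\begin{equation}\label{eq:main}
\chi_w(S_a)=\dim(S_a)\,\frac{\sigma_w(a)}{\sigma_w(a_+)}.
\end{equation}
The matrix $\bigl(\chi_w(S_a)/\sqrt{\varepsilon_w}\bigr)$ is unitary.
\end{thm}

To state the second theorem, let $\beta$ denote the braiding of $\cV\boxtimes\mathrm{sVec}$ and $m$ the multiplication of $\cF$. The object $\cF\otimes\cF$ is an algebra under $(m\otimes m)(\id\otimes\beta\otimes\id)$, so
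\[
\cA=\Hom(\one,\cF\otimes\cF)
\]
is a $\C$-algebra. The pairing $\cF\otimes\cF\to\cF\to\one$ is non-degenerate \cite[Lemma 1.20]{KO}. Hence the dual of each summand in \eqref{eq:summands} is again a summand, and $\cA$ has a basis of elements
\[
\omega_{w,d}\in\Hom(\one,\hM_{w,d}^*\otimes\hM_{w,d}),
\]
normalized so that $m\circ\omega_{w,d}$ is the unit of $\cF$.

\begin{thm}\label{thm:forms}
The linear map $\cA\to qH^*(X)/(q^{N'}-1)$ sending $\omega_{w,d}$ to $q^d\sigma_w/\sigma_w(a_+)$ is an isomorphism of rings.
\end{thm}

\subsection{Simple objects and critical points}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Equip $K(\cC_X)$ with the bilinear form $(Y,Y')=\dim\Hom(Y,Y'\oplus\Pi Y')$. The simple classes are orthogonal, and $(S,S)$ is $2$ if $S\cong\Pi S$ and $1$ otherwise. The free module functor is left adjoint to the forgetful functor. Hence Lemma \ref{lem:branching}(ii) gives
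\[
(\psi(\varphi),\psi(\varphi'))=\dim\Hom_\cV([\varphi\varphi'^*],\cF)=\langle\varphi,\varphi'\rangle .
\]
The left side is positive definite on $K(\cC_X)$, so the kernel of $\psi$ is as stated.

By Theorem \ref{thm:integral}, the classes $\psi(F_a)$ are orthonormal. After changing signs they are the classes of distinct simple objects $S_a$. The $F_a$ form an orthonormal basis of the functions on $\{t_w\}$, so $\psi(\varphi)=\sum_a\langle\varphi,F_a\rangle[S_a]$ for every $\varphi$. Each simple module is a summand of a free module. The $S_a$ are therefore all the simple objects up to parity shift, and $\psi$ is onto. The description of the characters and the unitarity follow.

Tensor functors preserve Frobenius-Perron dimensions, so $\dim S_a=F_a(t_1)$. Theorem \ref{thm:integral} now gives \eqref{eq:main} with $a_0$ in place of $a_+$.

Finally, $\chi_w(S_a)$ is an eigenvalue of multiplication by $[S_a]$, so $|\chi_w(S_a)|\le\dim S_a$. For $w=s_k$ this says that $|\sigma(a)|\le|\sigma(a_0)|$ for all $a$. By Section \ref{sec:qh}, the point $a_0$ is a rotation of $a_+$. The ratios $\sigma_w(a)/\sigma_w(a_0)$ do not change when $a$ and $a_0$ are rotated together, so relabeling the $S_a$ gives \eqref{eq:main}. This formula determines $a$ from $S_a$, which proves uniqueness.
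\end{proof}

\subsection{Quantum cohomology as an algebra of invariants}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
We let $\cA$ act on the objects of $\cC_X$ and compute the traces.

Let $Y$ be a module with action $\mu:\cF\otimes Y\to Y$. Since $\cF$ is commutative, $\mu\beta_{Y,\cF}$ is a right action commuting with $\mu$. So $\mu'=\mu\beta_{Y,\cF}\beta_{\cF,Y}$ is a second left action, and
\[
\mu'(\id\otimes\mu)=\mu(\id\otimes\mu')(\beta\otimes\id).
\]
This means that $\mu(\id\otimes\mu')$ is an action of the algebra $\cF\otimes\cF$. Each $\omega\in\cA$ thus gives an endomorphism $\omega_Y$, natural in $Y$ and multiplicative in $\omega$. The element $\omega$ commutes with the first factor $\cF$, because $m\beta=m$ and the braiding is natural:
\[
(m\otimes\id)(\id\otimes\beta)(\omega\otimes\id)=(m\otimes\id)\,\beta_{\cF\otimes\cF,\cF}\,(\omega\otimes\id)=(m\otimes\id)(\id\otimes\omega).
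\]
So $\omega_Y$ is a module map, and it acts on $S_a$ by a scalar $\omega(a)$. It acts on $\Pi S_a$ by the same scalar, since $\Pi$ has trivial double braiding with every object. We obtain a ring homomorphism from $\cA$ to the functions on $\Crit$, that is, to $qH^*(X)/(q-1)$.

Now let $\omega=\omega_{w,d}$, and let $Y=\cF\otimes Z$ where $Z\in\cV$ has class $[\varphi]$. The module map $\omega_Y$ is determined by its restriction to $Z$, which is
\[
(m\otimes\id_Z)(\id\otimes\beta_{Z,\cF}\beta_{\cF,Z})(\omega\otimes\id_Z):Z\longrightarrow\cF\otimes Z .
\]
By (b) of Section \ref{sec:fermions}, its partial trace over $Z$ is $\varphi(t_w)\,m\circ\omega$, or $\varphi(t_w)$ times the unit. Write $\operatorname{tr}$ for the trace in $\cV\boxtimes\mathrm{sVec}$ and put $D=\operatorname{tr}(\id_\cF)$. We have shown that, for free modules,
\[
\operatorname{tr}(\omega_Y)=D\,\chi_w(Y),\qquad \operatorname{tr}(\id_Y)=D\dim Y .
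\]
Both sides of each identity are additive in $Y$ and invariant under $\Pi$. As $\psi$ is onto, they hold for every module. Taking $Y=S_a$ and using \eqref{eq:main}, we find
\[
\omega_{w,d}(a)=\frac{\chi_w(S_a)}{\dim S_a}=\frac{\sigma_w(a)}{\sigma_w(a_+)}.
\]

So the linear bijection in the theorem becomes multiplicative after setting $q=1$. Grade $\cA$ by minus the charge of the second tensor factor, taken in $\Z/N'h$. Then $\omega_{w,d}$ has degree $\ell(w)+dh$, and the bijection preserves degrees. Setting $q=1$ is injective on each graded piece of $qH^*(X)/(q^{N'}-1)$. Hence the bijection itself is multiplicative.
\end{proof}

\section{Explicit formulas, exceptional objects, and examples}\label{sec:formulas}

\subsection{The positive critical point}
It remains to compute the scalars $\sigma_w(a_+)$. Put $\nu_i=m_i/\kappa_i^2$ and $C=\prod_i\nu_i^{m_i/\kappa_i}$. In simply-laced types $\nu_i=m_i$. For the exceptional family these are the degrees of the denominators of the superpotentials in \cite{SW1}.

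\begin{prop}\label{prop:positive}
If $w=s_{i_1}\cdots s_{i_l}\in W^P$ is a reduced expression, then
\[
\sigma_w(a_+)^2=C^{-l/h}\,\nu_{i_1}\cdots\nu_{i_l}\prod_{\alpha\in\Phi_\fn}\frac{\sin(\pi(\rho,\alpha)/h)}{|\sin(\pi(\rho,w\alpha)/h)|}.
\]
\end{prop}
\begin{proof}
Let $y_i=(\nu_iC^{-1/h})^{1/2}$ and $y_w=y_{i_1}\cdots y_{i_l}$. Up to a scalar, the operator $v_w\mapsto y_wv_w$ is given by an element of $T_H$. It conjugates $e_i$ to $y_ie_i$ and $e_0$ to $\prod_iy_i^{-m_i/\kappa_i}e_0$. So it conjugates $\Xi$ to $C^{-1/2h}\,\Xi'$, where
\[
\Xi'=e_0+\sum_i\sqrt{m_i}\,e_i .
\]
The adjoint of $e_i$ is $f_i$, which commutes with $e_0$ and with $e_j$ for $j\neq i$. Hence the commutator of $\Xi'$ with its adjoint acts on $v_w$ by $(w\varpi,\theta)-\sum_im_i(w\varpi,\alpha_i)=0$. The Cartan subalgebra containing $\Xi'$ is then stable under adjoints, so its weight functionals on $V$ are orthogonal. By Lemma \ref{lem:gamma} these functionals are $v_w\mapsto\sigma_w(a)/y_w$. In particular,
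\[
\sum_w\frac{\sigma_w(a_+)^2}{y_w^2}\cdot\frac{\sigma_w(a)}{\sigma_w(a_+)}=0\qquad(a\ne a_+).
\]
By Theorem \ref{thm:duality}, the same $|W^P|-1$ independent equations hold with $1/\varepsilon_w$ in place of $\sigma_w(a_+)^2/y_w^2$. The two solutions are proportional, so $\sigma_w(a_+)^2=y_w^2\varepsilon_1/\varepsilon_w$. Now use \eqref{eq:eps}.
\end{proof}

\begin{rem}\label{rem:literal}
The proof shows that the matrix $(\sigma_w(a)/y_w)$ has orthogonal rows. So the classes $\sigma_w/y_w$ are orthonormal for a probability measure on $\Crit$, and integration against this measure picks out the coefficient of the unit. The basis of a commutative fusion ring is orthonormal for the same pairing. A rescaled Schubert basis with fusion rules must therefore agree with $\{\sigma_w/y_w\}$ up to phases. In this basis $\sigma/y_k$ acts by $\Xi'$, which has an entry $\sqrt2$ unless $G$ has type $A$. Witten's theorem thus has no literal extension to the other types.
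\end{rem}

The row and column orthogonality relations in Theorem \ref{thm:duality} give the following pair of formulas.

\begin{cor}\label{cor:frobenius}
If $\ell(u)+\ell(v)=\ell(w)+dh$, then the coefficient of $q^d\sigma_w$ in $\sigma_u*\sigma_v$ is
\[
\frac{\sigma_u(a_+)\sigma_v(a_+)}{\sigma_w(a_+)\,\varepsilon_w}\sum_{a\in\Crit}\frac{\chi_u(S_a)\chi_v(S_a)\overline{\chi_w(S_a)}}{\dim S_a}.
\]
Dually, for critical points $a,b,c$, the coefficient of $[S_c]$ in $[S_a][S_b]$ is
\[
\dim(S_a)\dim(S_b)\dim(S_c)\sum_{w\in W^P}\frac{\sigma_w(a)\sigma_w(b)\overline{\sigma_w(c)}}{\varepsilon_w\,\sigma_w(a_+)^3}.
\]
In particular this expression is a non-negative integer.
\end{cor}

\subsection{Exceptional objects}
An exceptional object $E$ of the derived category of $X$ has a unique $G$-equivariant structure \cite[Lemma 2.2]{Po}. Let $\varphi_E\in R(L)$ be the character of the dual of its derived fiber at the base point.

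\begin{cor}\label{cor:exceptional}
For every exceptional object $E$ there is a unique critical point $a(E)$ such that
\[
\sigma_w(a(E))=\sigma_w(a_+)\,\frac{\varphi_E(w^{-1}t_\rho)}{\varphi_E(t_\rho)}\qquad(w\in W^P),
\]
and $|\varphi_E(t_\rho)|=\dim S_{a(E)}$. Tensoring with $\mathcal O(1)$ rotates $a(E)$ by $e^{-2\pi i/h}$. The members of an exceptional collection give distinct critical points, and those of a full exceptional collection give all of them.
\end{cor}
\begin{proof}
The center of $G$ acts on $E$ by a character. So the charges of $\varphi_E$ agree modulo $\Z$, and $\tilde\varphi_E$ is defined. By localization, $\Ind(\varphi_{E'}\varphi_E^*)$ is dual to the character of $\mathrm{RHom}(E,E')$. Hence $\tilde\varphi_E$ has norm $1$, and $\psi(\tilde\varphi_E)=\pm[S_a]$ for a unique $a$. The two formulas follow from \eqref{eq:tilde} and \eqref{eq:main}.

For $\mathcal O(1)$ we have $\varphi=e^\varpi$, and $\varpi(w^{-1}t_\rho)/\varpi(t_\rho)=e^{-2\pi i\ell(w)/h}$. If $\mathrm{RHom}(E,E')=0$, then $\tilde\varphi_E$ and $\tilde\varphi_{E'}$ are orthogonal, so $a(E)\ne a(E')$. A full collection has $|W^P|$ members.
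\end{proof}

\subsection{Examples}

\begin{ex}[Grassmannians]
For $X=\mathrm{Gr}(k,n)$, both the Schubert classes and the critical points are indexed by partitions in a $k\times(n-k)$ rectangle. By \cite{Ri1}, the value $\sigma_\lambda(a_\mu)$ is the Schur polynomial $s_\lambda$ at the numbers $\exp\bigl(2\pi i(\mu_j+\frac{k+1}2-j)/n\bigr)$, $1\le j\le k$. The bialternant formula shows that $\sigma_\lambda(a_\mu)/\sigma_\lambda(a_+)$ is symmetric in $\lambda$ and $\mu$.

By \eqref{eq:main}, sending $[S_{a_\mu}]/\dim S_{a_\mu}$ to $\sigma_\mu/\sigma_\mu(a_+)$ is then a ring isomorphism $K(\cC_X)\otimes\C\cong qH^*(X)/(q-1)$. Here all $y_w$ equal $1$, so both $\{[S_{a_\mu}]\}$ and $\{\sigma_\mu\}$ are orthonormal, and $[S_{a_\mu}]$ maps to $\sigma_\mu$. The Gromov-Witten invariants are thus themselves fusion multiplicities, as in Witten's theorem.
\end{ex}

\begin{ex}[The Cayley plane]
Here $h=12$, $C=1728$, $\varepsilon_1=72(2+\sqrt3)$ and $\varepsilon_1/\varepsilon_{s_6}=3+\sqrt3$. Proposition \ref{prop:positive} gives
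\[
\sigma(a_+)^{12}=(3+\sqrt3)^6/\sqrt{1728}=135+78\sqrt3 .
\]
The bundle $E$ of rank $10$ attached to the vector representation of $D_5$ is exceptional \cite{Ma}. Its character has absolute value $2+\sqrt3$ at $t_\rho$ and $2\cos(\pi/12)$ at $s_6t_\rho$. By Corollary \ref{cor:exceptional},
\[
|\sigma(a(E))|^{12}=(2+\sqrt3)^{-6}(135+78\sqrt3)=78\sqrt3-135 .
\]
Both values agree with the presentation of $qH^*(X)$ in \cite{CMP1}. According to it, $\Crit$ consists of two rotation orbits of size $12$, on which $\sigma^{12}=135\pm78\sqrt3$, and one orbit of size $3$, on which $\sigma=0$. Since $\sum_a(\dim S_a)^2=\varepsilon_1$, the simple objects in these three orbits have dimensions $1$, $2+\sqrt3$ and $2+2\sqrt3$.
\end{ex}

Our results determine the fusion rules of $\cC_X$ only up to parity shift. We also have not compared the point $a(E)$ with the critical point that homological mirror symmetry would attach to $E$ through a Lefschetz thimble. It would be interesting to know whether the two always agree.

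\begin{thebibliography}{CMP10}
\bibitem[Be08]{Be} P.~Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. \textbf{21} (2008).
\bibitem[BCF99]{BCF} A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton, \emph{Quantum multiplication of Schur polynomials}, J. Algebra \textbf{219} (1999).
\bibitem[Bi17]{Bi} M.~Bischoff, \emph{Generalized orbifold construction for conformal nets}, Rev. Math. Phys. \textbf{29} (2017).
\bibitem[CMP08]{CMP1} P.-E.~Chaput, L.~Manivel and N.~Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups \textbf{13} (2008).
\bibitem[CMP10]{CMP3} P.-E.~Chaput, L.~Manivel and N.~Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces III: semi-simplicity and consequences}, Canad. J. Math. \textbf{62} (2010).
\bibitem[CL17]{CL} D.~Cheong and C.~Li, \emph{On the conjecture $\mathcal O$ of GGI for $G/P$}, Adv. Math. \textbf{306} (2017).
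\bibitem[CKL20]{CKL} T.~Creutzig, S.~Kanade and A.~Linshaw, \emph{Simple current extensions beyond semi-simplicity}, Commun. Contemp. Math. \textbf{22} (2020).
\bibitem[DLZ93]{DLZ} P.~Di Francesco, F.~Lesage and J.-B.~Zuber, \emph{Graph rings and integrable perturbations of $N=2$ superconformal theories}, Nuclear Phys. B \textbf{408} (1993).
\bibitem[EK26]{EK} C.~Edie-Michell and J.~Katumba, \emph{Classification of 1-super-transitive quantum subgroups in type A}, arXiv:2601.11431.
\bibitem[FW04]{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. \textbf{13} (2004).
\bibitem[Ge91]{Ge} D.~Gepner, \emph{Fusion rings and geometry}, Comm. Math. Phys. \textbf{141} (1991).
\bibitem[GNO85]{GNO} P.~Goddard, W.~Nahm and D.~Olive, \emph{Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions}, Phys. Lett. B \textbf{160} (1985).
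\bibitem[GM11]{GM} V.~Golyshev and L.~Manivel, \emph{Quantum cohomology and the Satake isomorphism}, arXiv:1106.3120.
\bibitem[GP10]{GP} V.~Gorbounov and V.~Petrov, \emph{Schubert calculus and singularity theory}, arXiv:1006.1464.
\bibitem[HL12]{HL} X.~He and G.~Lusztig, \emph{A generalization of Steinberg's cross-section}, J. Amer. Math. Soc. \textbf{25} (2012).
\bibitem[Hu08]{Hu} Y.-Z.~Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008).
\bibitem[HKL15]{HKL} Y.-Z.~Huang, A.~Kirillov Jr. and J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. \textbf{337} (2015).
\bibitem[Ka90]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KP81]{KP} V.~Kac and D.~Peterson, \emph{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{78} (1981).
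\bibitem[KO02]{KO} A.~Kirillov Jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002).
\bibitem[Ko59]{Ko1} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959).
\bibitem[Ko63]{Ko2} B.~Kostant, \emph{Lie algebra cohomology and generalized Schubert cells}, Ann. of Math. \textbf{77} (1963).
\bibitem[LT24]{LT} T.~Lam and N.~Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. \textbf{173} (2024).
\bibitem[Ma11]{Ma} L.~Manivel, \emph{On the derived category of the Cayley plane}, J. Algebra \textbf{330} (2011).
\bibitem[Mi07]{Mi} L.~Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. \textbf{140} (2007).
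\bibitem[PZ96]{PZ} V.~Petkova and J.-B.~Zuber, \emph{From CFT to graphs}, Nuclear Phys. B \textbf{463} (1996).
\bibitem[Po08]{Po} A.~Polishchuk, \emph{$K$-theoretic exceptional collections at roots of unity}, arXiv:0809.1194.
\bibitem[Ri01]{Ri1} K.~Rietsch, \emph{Quantum cohomology rings of Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001).
\bibitem[Ri08]{Ri2} K.~Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. \textbf{217} (2008).
\bibitem[SW22]{SW1} P.~Spacek and C.~Wang, \emph{Towards Landau-Ginzburg models for cominuscule spaces via the exceptional cominuscule family}, arXiv:2204.03548.
\bibitem[SW24]{SW2} P.~Spacek and C.~Wang, \emph{Canonical Landau-Ginzburg models for cominuscule homogeneous spaces}, arXiv:2410.05070.
\bibitem[Sp74]{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974).
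\bibitem[Wi95]{Wi} E.~Witten, \emph{The Verlinde algebra and the cohomology of the Grassmannian}, in: Geometry, topology, and physics, International Press, 1995.
\bibitem[Xu98]{Xu} F.~Xu, \emph{New braided endomorphisms from conformal inclusions}, Comm. Math. Phys. \textbf{192} (1998).
\end{thebibliography}

\end{document}
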